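\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

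\begin{document}

\title{Periods of induced representations modulo primes dividing $q-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a $p$-adic field whose residue field has $q$ elements, and let $H$ be any algebraic subgroup. We determine the $H$-invariant periods of representations parabolically induced from cuspidal ones, with coefficients in characteristic $\ell \mid q-1$, excluding some small $\ell$. Every $H$-orbit on the flag variety contributes in full, and there is a canonical subspace of periods whose dimension is constant in families. We deduce an exact formula for the Gross--Prasad multiplicities of such representations of $\SO(n+1)\times\SO(n)$. The main ingredient is that, modulo $\ell$, the orbits of an algebraic group action carry canonical invariant distributions.
\end{abstract}

\maketitle

\section{Introduction}

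The standard way to look for $H$-invariant linear forms on an induced representation $\Ind_P^G\sigma$ of a $p$-adic group is to filter it by the $H$-orbits on $P\backslash G$. Each orbit gives a problem about $\sigma$ alone, and adding up the answers bounds the multiplicity from above. The hard part is to decide which of these contributions extend to the whole representation. With complex coefficients many of them do not, and the answer depends on the poles of local integrals.

Loeffler \cite{Lo}, building on work of Prasad \cite{Pr90,Pr92} and Harris--Scholl \cite{HS}, settled this for reducible representations of Whittaker type of $\GL_2$ over a cubic algebra, with $H=\GL_2(F)$. His result says that the multiplicity does not jump in families: it keeps its generic value, which is given by an $\vep$-factor. He suggested that this should hold more widely, and applied it to Euler systems. Related results for general linear and orthogonal groups are due to Chan \cite{Ch} and M\oe glin--Waldspurger \cite{MW}.

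In this paper we study the same question with coefficients in characteristic $\ell$, when the order $q$ of the residue field is $1$ modulo $\ell$. This is the congruence satisfied by the auxiliary primes of a cyclotomic Euler system, and by Taylor--Wiles primes. We find that the problem then has a uniform solution, for all $G$, $H$, $P$ and all cuspidal $\sigma$: apart from some small $\ell$, \emph{the upper bound is always attained}. So multiplicities do jump, by a computable amount. However, the periods which kill every vector fixed by an element of order $\ell$ in $H$ form a subspace whose dimension does not jump. This gives a version of Loeffler's constancy theorem for arbitrary spherical pairs.

Behind these results is a statement about invariant distributions which involves no representation theory. Serre \cite{Se} observed that a compact $p$-adic manifold has a well-defined volume modulo $q-1$. We show that the resulting measure on an orbit of an algebraic group extends canonically across the boundary of the orbit, and that these extensions detect all coinvariants.

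In the last section we apply this to the Gross--Prasad pair $\SO(n+1)\times\SO(n)$. The multiplicity turns out to be that of the cuspidal cores, which is governed by $\vep$-factors, times the number of partial matchings between the two cuspidal supports. On the subspace of periods just described, multiplicity one is restored.

The method needs $q\equiv1 \bmod \ell$, and we prove nothing about other primes or about higher Ext groups. Our induced representations are semisimple, and every irreducible representation is a summand of one of them; but we do not give a closed formula for how the periods are shared among the summands.

\section{Statements}

Let $F$ be a finite extension of $\mathbf{Q}_p$, with ring of integers $\cO$, maximal ideal $\fp$ and residue field of order $q$. Fix a prime $\ell\mid q-1$, so that $\mu_\ell\subset F$. Representations are smooth, with coefficients in $k=\overline{\mathbf F}_\ell$. We take $q^{1/2}=1$ in $k$, so all modulus characters and their square roots are trivial. Varieties are quasi-projective over $F$, and algebraic groups are linear but need not be connected. We write $\rk$ for the absolute rank.

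We write $\cS(X)$ for the locally constant, compactly supported functions $X\to k$. Fix a non-trivial character $\psi:F\to k^\times$. A character $\xi$ of $H(F)$ is \emph{of algebraic type} if
\[ \xi=(\psi\circ\lambda)\prod_{i=1}^r(\chi_i\circ\theta_i) \]
for homomorphisms $\lambda:H\to\Ga$ and $\theta_i:H\to\Gm$, and characters $\chi_i$ of $F^\times$. Each $\chi_i$ has finite order prime to $\ell$. A \emph{period} of a representation $V$ is an element of $\Hom_{H(F)}(V,\xi)$. This space is dual to the coinvariants $V_{H,\xi}$.

\subsection{Invariant distributions}

Give $F^n$ the $k$-valued Haar measure for which $\cO^n$ has volume 1. Absolute values of Jacobians are powers of $q$, so this measure is preserved by all changes of coordinates. Hence every $F$-analytic manifold $X$ has a canonical integral $\int:\cS(X)\to k$, which we call the \emph{Serre measure}. Clearly
\begin{equation}\label{eq:free}
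\textstyle\int\phi=0\quad\text{if $\phi$ is invariant under a group of order $\ell$ acting freely on $X$.}
\end{equation}

Call an algebraic group $Q$ \emph{tame} if $Q/R_u(Q)$ has a maximal torus $T$ such that the order of $N(T)/T$ and the degree of the splitting field of $T$ are both prime to $\ell$. A finite subgroup of $\GL_r(\ZZ)$ has order prime to $\ell$ if $\ell>r+1$. So $Q$ is tame whenever $\ell\nmid|\pi_0(Q)|$ and either $\ell>\rk Q+1$ or $Q/R_u(Q)$ embeds in a split torus.

\begin{theorem}\label{thm:dist}
Let an algebraic group $J$ act on the right on a variety $Y$, with tame stabilisers at all $F$-points. Let $\xi$ be a character of $J(F)$ of algebraic type.
\begin{enumerate}[(i)]
\item Let $y\in Y(F)$, and suppose $\xi$ is trivial on $J_y(F)$. Then the integral of $\phi(yh)\xi(h)^{-1}$ over the orbit $yJ(F)$ has a canonical extension
\[ O_y\in\Hom_{J(F)}(\cS(Y(F)),\xi), \]
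supported on the closure of the orbit.
\item Let $\Omega\subseteq Y(F)$ be open and $J(F)$-stable. Then the $O_y$ with $y\in\Omega$ separate the elements of $\cS(\Omega)_{J,\xi}$. In particular, $\cS(\Omega)_{J,\xi}\to\cS(Y(F))_{J,\xi}$ is injective.
\end{enumerate}
\end{theorem}

\begin{remark}
With complex coefficients, (i) already fails for $\Gm$ acting on the affine line. Some condition on the stabilisers is needed modulo $\ell$ too. If $\Gm$ acts on the line through $t\mapsto t^{q-1}$, an invariant distribution vanishes on $\one_{\cO}-\one_{\fp^{q-1}}$, whereas this function has integral 1 over the orbit of 1.
\end{remark}

\subsection{Statement of the theorem}

Let $G$ be a connected reductive group and $P=MN$ a parabolic subgroup, and let $A$ be the maximal split torus in the centre of $M$. Let $\sigma$ be an irreducible cuspidal representation of $M(F)$. Put $I(\sigma)=\Ind_P^G\sigma$ and $X=P(F)\backslash G(F)$. For locally closed $C\subseteq X$, let $I(\sigma;C)$ be the space of compactly supported sections over $C$ of the sheaf defining $I(\sigma)$.

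Let $H$ be any algebraic subgroup of $G$, and $\xi$ a character of $H(F)$ of algebraic type. For $x=Pg\in X$, put
\[ H_x=H\cap g^{-1}Pg,\qquad S_x=H\cap g^{-1}ANg,\qquad m_x(\sigma)=\dim\Hom_{H_x(F)}(\sigma,\xi). \]
Here $H_x(F)$ acts on $\sigma$ through $h\mapsto ghg^{-1}$. The group $S_x$ is an extension of a subgroup of $A$ by a unipotent group. We assume:
\begin{enumerate}[(H1)]
\item $\ell>\rk G+1$;
\item $\ell\nmid|\pi_0(S_x)|$ for all $x\in X$.
\end{enumerate}

We say that $x$ is \emph{regular} if $S_x^\circ$ is unipotent. By (H2), this holds if and only if $S_x(F)$ has no element of order $\ell$. We say that a period of $V$ is \emph{regular} if it vanishes on the fixed space $V^t$ for every $t\in H(F)$ of order $\ell$.

\begin{mainthm}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}[(i)]
\item For every $H(F)$-stable open set $\Omega\subseteq X$, every period of $I(\sigma;\Omega)$ extends to $I(\sigma)$. In particular, if $X/H(F)$ is finite, then
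\[ \dim\Hom_{H(F)}(I(\sigma),\xi)=\sum_{x\in X/H(F)}m_x(\sigma). \]
\item Suppose that $X/H(F)$ and the above dimension are finite. Then, for every unramified character $\chi$ of $M(F)$, the regular periods of $I(\sigma\chi)$ form a space of dimension
\[ \sum_{x\in X/H(F),\ x\ \mathrm{regular}}m_x(\sigma), \]
independent of $\chi$. For $\chi$ in a dense Zariski-open set, all periods of $I(\sigma\chi)$ are regular.
\end{enumerate}
\end{mainthm}

The set $X/H(F)$ is finite whenever $H$ is spherical. The next result shows that the theorem sees the periods of all irreducible representations.

\begin{theorem}\label{thm:ss}
Under \textup{(H1)}, the representation $I(\sigma)$ is semisimple. Hence every irreducible representation of $G(F)$ is a direct summand of some $I(\sigma)$.
\end{theorem}

\begin{remark}\label{rem:H1}
The proof of the Main Theorem uses (H1) only through Proposition \ref{prop:proj}. So if $M$ is a direct product, it suffices that each factor be a split torus or satisfy (H1).
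\end{remark}

\begin{remark}
In the setting of \cite{Lo}, the reducible principal series with trivial quotient reduces modulo $\ell$ to the space of functions on the projective line over the cubic algebra. Its space of $\GL_2(F)$-invariant periods therefore has dimension 5, 3 or 2, according as the algebra has three, two or one factors. In characteristic 0 the dimension is 1.

For an example of (ii), take $G=\PGL_2$, $H$ the diagonal torus and $\ell$ odd. The periods of $\cS(\PP^1(F))$ are spanned by $\delta_0$, $\delta_\infty$ and $\int$. The regular ones are the multiples of $\int-\delta_0-\delta_\infty$, which is a period of the Steinberg summand.
\end{remark}

\subsection{Relation to earlier results}

Over $\mathbf C$, periods on an orbit are usually extended by meromorphic continuation, and the difficulty is to control the poles. See \cite{HoSu} for general actions, and \cite{Of,CM} for symmetric spaces and intertwining periods. Our use of resolution of singularities follows Igusa \cite{Ig}.

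That poles can disappear modulo $\ell$ was found by M\'inguez \cite{Mi} for Godement--Jacquet integrals, and by Kurinczuk--Matringe \cite{KM} for Rankin--Selberg integrals. S\'echerre--Venketasubramanian \cite{SV} found irreducible representations of $\GL_n(F)$ with two independent $\GL_{n-1}(F)$-invariant forms when $q\equiv1\bmod\ell$. Partial permutations, like those of \S\ref{sect:GP}, appear in Droschl's study \cite{Dr} of the modular theta correspondence of type II. These results concern particular subgroups of general linear groups.

For unramified principal series of $\GL_n$, Theorem \ref{thm:ss} goes back to Vign\'eras' work on ``quasi-banal'' primes \cite[Appendix B]{CHT}. The arguments of \S\ref{sect:cusp} adapt Higman's criterion and the Brauer homomorphism from the theory of finite groups; the latter was used for $p$-adic groups by Treumann--Venkatesh \cite{TV}. We use the basic theory of modular representations \cite[Chapters I and II]{Vi} freely.

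\section{Orbital integrals}

In this section we prove Theorem \ref{thm:dist}. The idea is that, near the boundary of an orbit, the integrand becomes invariant under a rotation of order $\ell$.

\subsection{Torsors near a divisor}

Let $R$ be the ring of germs at 0 of $F$-analytic functions of $x_1,\dots,x_n$. It is a henselian regular local ring. Put $B=R[1/(x_1\cdots x_r)]$. A torsor $E$ over $B$ has a fibre $E_x$ for all small $x\in F^n$ with $x_1\cdots x_r\ne0$.

\begin{lemma}\label{lem:torsor}
Let $D$ be a tame group whose identity component is a torus $T$, and let $E$ be a $D$-torsor over $B$. There is an integer $d$ prime to $\ell$ such that, for all sufficiently small $x$, the isomorphism class of $E_x$ is unchanged on multiplying $x_1,\dots,x_r$ by elements of $(\cO^\times)^d$.
\end{lemma}

\begin{proof}
Let $m=|D/T|$. Finitely many substitutions $x_i=a_iy_i^m$ ($i\le r$, $a_i\in F^\times$) cover all small $x$. As $\ell\nmid m$, it is enough to prove the lemma after each such substitution. By Abhyankar's lemma the finite \'etale torsor $E/T$ then extends over $R$. So it is constant, since $R$ is henselian.

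Let $E_0$ be the fibre of $E$ at one sufficiently small point, viewed as a constant torsor. Then $\Isom(E_0/T,E/T)$ has a section. Its preimage $E'$ in $\Isom(E_0,E)$ is a torsor under the $F$-torus $T'$ obtained by twisting $T$ by $E_0$. The class of $E'_x$ determines that of $E_x$.

Let $F'$ be the splitting field of $T'$, and $\Gamma=\operatorname{Gal}(F'/F)$. This group lies in the group of automorphisms of $X_*(T)$ generated by $D/T$ and the original Galois action, so its order is prime to $\ell$. The ring $B'=B\otimes_FF'$ is factorial, so $E'$ is given by a cocycle $\Gamma\to X_*(T')\otimes B'^\times$. There is a $\Gamma$-equivariant decomposition
\[ B'^\times=F'^\times\times(1+\mathfrak m')\times x_1^{\ZZ}\times\dots\times x_r^{\ZZ}, \]
where $\mathfrak m'$ is the maximal ideal of $R\otimes_FF'$. The group $1+\mathfrak m'$ is uniquely divisible, so we may assume that the cocycle has no component there. Multiplying $x_i$ by a $|\Gamma|$-th power then changes the value of the cocycle by the $|\Gamma|$-th power of a cocycle, which is a coboundary.
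\end{proof}

\subsection{Construction of $O_y$}

A \emph{gauge} for a coherent ideal sheaf $\mathcal I$ on $Y$ is a function $\delta:Y(F)\to q^{\ZZ}\cup\{0\}$ which near each point has the form $\max_j|g_j|$, for some local generators $g_j$ of $\mathcal I$. Gauges exist, since $Y(F)$ can be partitioned into small open sets. If $\delta_1,\delta_2$ are gauges for $\mathcal I_1,\mathcal I_2$, then $\max(\delta_1,\delta_2)$ and $\max(\delta_1,q\delta_2)$ are gauges for $\mathcal I_1+\mathcal I_2$.

Let $U=yJ$ be the algebraic orbit of $y$, and $Z=\overline U-U$. Define $c:U(F)\to k$ by $c(yh)=\xi(h)^{-1}$ for $h\in J(F)$, and $c=0$ off $yJ(F)$. This function is locally constant. By a \emph{boundary gauge} we mean a gauge for an ideal whose zero locus meets $\overline U$ exactly in $Z$.

\begin{proposition}\label{prop:vanish}
Let $\phi\in\cS(Y(F))$, and let $\delta,\delta'$ be boundary gauges. If $\epsilon,\epsilon'>0$ and $\min(\epsilon,\epsilon')$ is sufficiently small, then
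\[ \int_{U(F)}\phi\, c\,\one_{\delta=\epsilon}\one_{\delta'=\epsilon'}=0. \]
\end{proposition}

\begin{proof}
We may assume $Y=\overline U$.

\emph{Step 1: the character.} Let $m$ be an integer prime to $\ell$ which kills all the $\chi_i$. Let $J'\to J$ be the pullback, along $(\theta_i)$, of the $m$-th power map of $\Gm^r$. The stabilisers in $J'$ are still tame, and $yJ(F)$ is a finite union of $J'(F)$-orbits. So we may replace $J$ by $J'$ and assume $\xi=\psi\circ\lambda$. As $\xi$ is trivial on $J_y(F)$, the map $\lambda$ vanishes on $J_y$, and it descends to a regular function on $U$. Thus $c$ is the product of $\psi(-\lambda)$ with the indicator function of the set where the $J_y$-torsor $J\to U$ has trivial fibre.

\emph{Step 2: the torsor.} Triviality of a fibre can be tested after pushing out to $J_y/R_u(J_y)$. Let $D$ be the normaliser in this group of a torus $T$ as in the definition of tameness. A reductive group scheme has a maximal torus Zariski-locally \cite[XIV, 3.20]{SGA3}. Hence $U$ has a finite cover by open sets $U_i$ on which the torsor reduces to $D$.

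Choose a gauge $\delta_i$ for the ideal of $Y-U_i$. Partition $U(F)$ into the open and closed sets
\[ \Omega_i=\{\delta_i\ge q\delta_j\text{ for }j<i,\ \ \delta_i\ge\delta_j\text{ for }j>i\}\subseteq U_i(F). \]
It suffices to treat the integrand multiplied by $\one_{\Omega_i}$, which has compact support in $U_i(F)$. Note that $\one_{\Omega_i}$ is a function of $\delta_i$, $\max(\delta_i,\delta_j)$ and $\max(\delta_i,q\delta_j)$. Like $\delta$ and $\delta'$, these are gauges for ideals which are trivial on $U_i$.

\emph{Step 3: resolution.} By Hironaka's theorem there is a smooth variety $\tilde Y$, proper over $Y$ and containing $U_i$ as a dense open set, with the following properties. The complement $\tilde Y-U_i$ is a divisor with strict normal crossings; all the ideals just mentioned become invertible; and $\lambda$ extends to a morphism $\tilde Y\to\PP^1$.

Let $b\in\tilde Y(F)$ lie above $Z(F)\cap\operatorname{supp}\phi$. Take analytic coordinates centred at $b$ in which the divisor is $x_1\cdots x_r=0$; here $r\ge1$. On a small ball around $b$, the function $\phi$ is constant, and each of our gauges is a constant times a monomial in $|x_1|,\dots,|x_r|$. By Lemma \ref{lem:torsor}, the integrand on this ball has the form $f\cdot\psi(-\lambda)$, where $f$ is invariant under multiplying $x_1,\dots,x_r$ by elements of $(\cO^\times)^d$. This group is open and contains $\mu_\ell$.

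We claim that the integral over every sufficiently small ball around $b$ is zero, for all $\epsilon$ and $\epsilon'$. If $\lambda(b)\ne\infty$, then $\psi(-\lambda)$ is constant near $b$, and we apply \eqref{eq:free} to $\mu_\ell$ acting on $x_1$.

If $\lambda(b)=\infty$, then $1/\lambda$ is a unit times a monomial in $x_1,\dots,x_r$, in which $x_1$, say, has exponent $a>0$. Fix $j$ large, so that in particular $1+\fp^j\subseteq(\cO^\times)^d$. For $x$ close enough to $b$, the map
\[ u\longmapsto\lambda(ux_1,x_2,\dots,x_n)/\lambda(x) \]
is a small perturbation of $u\mapsto u^{-a}$. So it is an analytic isomorphism from $1+\fp^j$ onto $1+a\fp^j$. Since $|\lambda(x)|$ is large near $b$, the average of $\psi(-\lambda(ux_1,x_2,\dots,x_n))$ over $u\in1+\fp^j$ is zero. Averaging the integrand over this pro-$p$ group proves the claim.

\emph{Step 4: conclusion.} The set of points $b$ is compact. Partition a neighbourhood of it into compact open sets, each lying in a chart in which the components of the divisor are coordinate hyperplanes. In a given chart, two balls are nested or disjoint. So the set is covered by finitely many disjoint balls as in Step 3. If $\min(\epsilon,\epsilon')$ is small enough, the integrand is supported in their union.
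\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
(i) By Proposition \ref{prop:vanish}, the expression
\begin{equation}\label{eq:Oy}
O_y(\phi)=\int_{U(F)}\phi\,c\,\one_{\delta\ge\epsilon}\qquad(\epsilon\text{ sufficiently small})
\end{equation}
depends neither on $\epsilon$ nor on the boundary gauge $\delta$. Translation by $J(F)$ preserves the Serre measure and permutes the boundary gauges, so $O_y$ is $\xi$-equivariant. The other properties are clear.

(ii) Suppose $\phi\in\cS(\Omega)$ is killed by all the $O_y$ with $y\in\Omega$. We show by induction on $\dim Y$ that $\phi$ is zero in $\cS(\Omega)_{J,\xi}$. By Rosenlicht's theorem there is a dense $J$-stable open set $Y_0$ with a morphism $Y_0\to Y'$ whose geometric fibres are the orbits. By induction, the restriction of $\phi$ to $\Omega-Y_0(F)$ is a sum of terms $h\phi'-\xi(h)\phi'$. Lifting each $\phi'$ to $\Omega$ and subtracting, we may assume $\phi\in\cS(\Omega\cap Y_0(F))$.

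The coinvariants of this last space are the compactly supported sections of a sheaf on $Y'(F)$, whose stalks are the coinvariants of the Schwartz spaces of the fibres \cite[\S\S1--2]{BZ76}. Each fibre is a finite union of $J(F)$-orbits, all open and closed in it. The coinvariants of $\cS(yJ(F))$ are zero if $\xi$ is non-trivial on $J_y(F)$; otherwise $O_y$ identifies them with $k$. So all the germs of $\phi$ vanish.
\end{proof}

\section{Cuspidal representations}\label{sect:cusp}

Throughout this section we assume (H1).

\begin{lemma}\label{lem:cent}
Let $T$ be a maximal torus of $G$, and $E$ a subgroup of $T(F)[\ell]$. Then $E$ lies in a split torus $A'$ with $Z_G(E)=Z_G(A')$. Moreover, $Z_G(A[\ell])=M$.
\end{lemma}

\begin{proof}
Let $W_E$ be the pointwise stabiliser of $E$ in the absolute Weyl group. Let $\Gamma$ be the finite group of automorphisms of $X_*(T)$ generated by $W_E$ and the Galois action, and let $A'$ be the split torus with cocharacter group $X_*(T)^\Gamma$. By (H1) we have $\ell\nmid|\Gamma|$. Since $\mu_\ell\subset F$, we obtain
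\[ E\subseteq(X_*(T)\otimes\mu_\ell)^\Gamma=X_*(T)^\Gamma\otimes\mu_\ell=A'[\ell]. \]
The group $Z_G(E)$ is generated by $T$, representatives of $W_E$, and root subgroups whose reflections lie in $W_E$. All of these centralise $A'$.

For the last assertion, take $T\subseteq M$ and $E=A[\ell]$. Then $W_E$ contains the Weyl group of $M$, so $A'\subseteq A$. As $A[\ell]\subseteq A'$, we get $A'=A$.
\end{proof}

We shall use the following standard fact twice. If a finite $\ell$-group acts on a pro-$p$ group $N_1$ with no fixed point other than 1, and preserves an open subgroup $N_0$, then it fixes no non-trivial coset in $N_1/N_0$.

Let $\omega$ be the character by which $A(F)$ acts on $\sigma$. Let $\cS(M,\omega)$ be the representation of $M(F)$ compactly induced from $\omega$, and put $\bar M=M/A$.

\begin{proposition}\label{prop:proj}
There is an operator $\varphi\in\sigma\otimes\sigma^\vee$ such that
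\begin{equation}\label{eq:higman}
\int_{\bar M(F)}\sigma(m)\varphi\,\sigma(m)^{-1}\,\mathrm dm=\mathrm{id}_\sigma.
\end{equation}
Consequently $\sigma$ is a direct summand of a finite sum of copies of $\cS(M,\omega)$.
\end{proposition}

\begin{proof}
Let $K\subset M(F)$ be an open pro-$p$ subgroup, and $e_K$ the projection onto $\sigma^K$.

\emph{Claim}: if $S\subset\bar M(F)$ is a finite $\ell$-group normalising $K$, then every $S$-invariant element of $\End(\sigma^K)$ has the form $\sum_{s\in S}s\beta s^{-1}$.

It is enough to treat the identity. We use induction on $|S|$, the trivial group being clear. Let $t$ be a central element of $S$ of order $\ell$. The centre of $\bar M$ is anisotropic, so by Lemma \ref{lem:cent} the centraliser of $t$ is a Levi factor of a proper parabolic subgroup of $\bar M$. The unipotent radical $N'$ of this subgroup is normalised by $S$, and $t$ fixes no non-trivial element of it.

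Since $\sigma$ is cuspidal and admissible, there is an $S$-stable compact open subgroup $N_1\subset N'(F)$ such that averaging over $N_1$ kills $\sigma^K$. Thus
\[ \sum_{u\in N_1/(N_1\cap K)}e_K\sigma(u)e_K=0. \]
The group $S$ permutes the cosets and fixes only the trivial one, whose term is $e_K$. So $e_K$ is a sum of relative traces from proper subgroups of $S$, and the claim follows by induction.

Apply the claim to a Sylow $\ell$-subgroup of a compact open subgroup $C\subset\bar M(F)$ normalising $K$. We find that
\begin{equation}\label{eq:local}
e_K=\int_Cm\beta m^{-1}\,\mathrm dm\quad\text{for some }\beta\in\End(\sigma^K).
\end{equation}

For a facet $\tau$ of the reduced building of $M$, let $K_\tau$ be the Schneider--Stuhler subgroup of a fixed large level. By \cite[Theorem 2.12]{MS}, for a finite convex subcomplex $\Xi$, the operator $\sum_{\tau\subseteq\Xi}(-1)^{\dim\tau}e_{K_\tau}$ is a projection onto the sum of the $\sigma^{K_z}$ over the vertices $z$ of $\Xi$. These sums exhaust $\sigma$. The matrix coefficients of $\sigma$ are compactly supported modulo $A(F)$, so each vector is killed by all but finitely many $e_{K_\tau}$. Hence
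\[ \mathrm{id}_\sigma=\sum_\tau(-1)^{\dim\tau}e_{K_\tau}. \]
There are finitely many $\bar M(F)$-orbits of facets. Applying \eqref{eq:local} to the stabiliser of one facet in each orbit gives \eqref{eq:higman}.

Finally, write $\varphi=\sum_iv_i\otimes v_i^\vee$. By \eqref{eq:higman}, the map sending $v$ to the tuple of functions $m\mapsto\langle v_i^\vee,\sigma(m)v\rangle$ has the equivariant left inverse $(f_i)\mapsto\sum_i\int f_i(m)\sigma(m)^{-1}v_i\,\mathrm dm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Write $I=I(\sigma)$ and $E=A[\ell]$. Let $\cN$ be the normaliser of $M$ in $G(F)$, let $\Sigma=\Ind_{M(F)}^{\cN}\sigma$, and let $\mathrm{ev}:I\to\Sigma$ be restriction of functions. The group $E$ is normal in $\cN$. It acts trivially on $\Sigma$, because $k^\times$ has no $\ell$-torsion. Using sections invariant under a small open subgroup normalised by $E$, we see that $\mathrm{ev}(I^E)=\Sigma$.

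Let $N'$ be either $N$ or its opposite $\bar N$. If $f\in I^E$ maps to zero in the Jacquet module $I_{N'}$, then $\sum_{u\in N_1/N_0}uf=0$ for suitable $E$-stable compact open subgroups $N_0\subseteq N_1$ of $N'(F)$. By Lemma \ref{lem:cent}, $E$ fixes only the trivial coset. Since $\mathrm{ev}(uf)$ is constant on $E$-orbits, it follows that $\mathrm{ev}(f)=0$.

So $\mathrm{ev}|_{I^E}$ factors through the image of $I^E$ in $I_{N'}$. By the geometric lemma, $I_{N'}$ has the same length over $M(F)$ as $\Sigma$, namely $[\cN:M(F)]$. Hence that image is all of $I_{N'}$, and $\mathrm{ev}$ induces an isomorphism $I_{N'}\cong\Sigma$.

In particular $E$ acts trivially on $V_{N'}$ for every subrepresentation $V\subseteq I$. The canonical liftings of Jacquet's lemma \cite[II.3]{Vi} are $E$-equivariant, so $V^E\to V_{N'}$ is surjective. Thus both $V_N$ and $V_{\bar N}$ are identified with the $\cN$-stable subspace $\mathrm{ev}(V^E)$ of $\Sigma$.

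We also obtain a ring homomorphism $\End_{G(F)}(I)\to\End_{\cN}(\Sigma)$. By Frobenius reciprocity it is injective, and both sides have dimension $\dim\Hom_{M(F)}(\Sigma,\sigma)$. So it is bijective. As $[\cN:M(F)]$ is prime to $\ell$, the $\cN$-representation $\Sigma$ is semisimple. Given $V$, we can therefore find an idempotent $e\in\End_{G(F)}(I)$ with $e\Sigma=\mathrm{ev}(V^E)$.

Now $(1-e)V$ is a subrepresentation of $I$ with no $N$-coinvariants, so it is zero. Then $eI/V$ is a quotient of $I$ with no $\bar N$-coinvariants, so it is zero by second adjointness \cite[II.3.8]{Vi}. Hence $V=eI$ is a direct summand.
\end{proof}

\section{Periods of induced representations}

We now prove the Main Theorem.

\subsection{Proof of (i)}

Let $J=A\times H$ act on $Y=N\backslash G$ by $y\cdot(a,h)=a^{-1}yh$. The stabiliser of a point above $x\in X$ is isomorphic to $S_x$, so it is tame by (H2).

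The representation $\Ind_P^G\cS(M,\omega)$ is the space of coinvariants of $\cS(Y(F))$ for a character of $A(F)$. Its $(H,\xi)$-coinvariants are therefore the coinvariants of $\cS(Y(F))$ for a character of $J(F)$ of algebraic type. The same holds over any $H(F)$-stable open set $\Omega\subseteq X$. Theorem \ref{thm:dist}(ii) shows that
\[ I(\cS(M,\omega);\Omega)_{H,\xi}\longrightarrow I(\cS(M,\omega))_{H,\xi} \]
is injective. By Proposition \ref{prop:proj}, the same is true with $\sigma$ in place of $\cS(M,\omega)$. This is the first assertion.

It follows that for $H(F)$-stable open sets $\Omega\subseteq\Omega'$ the sequence
\begin{equation}\label{eq:exact}
0\to I(\sigma;\Omega)_{H,\xi}\to I(\sigma;\Omega')_{H,\xi}\to I(\sigma;\Omega'-\Omega)_{H,\xi}\to0
\end{equation}
is exact. By Frobenius reciprocity, the periods of $I(\sigma;xH(F))$ are $\Hom_{H_x(F)}(\sigma,\xi)$. This gives the formula for the dimension.\qed

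\subsection{Proof of (ii)}

We first determine how the numbers $m_x$ vary.

\begin{lemma}\label{lem:const}
If $x$ is regular, then $m_x(\sigma\chi)$ is independent of the unramified character $\chi$. Otherwise it is zero for all $\chi$ in a dense Zariski-open set.
\end{lemma}

\begin{proof}
Let $L$ be the image of $H_x(F)$ in $M(F)$. We may assume that $\xi|_{H_x(F)}$ factors through $L$, since otherwise $m_x(\sigma\chi)$ is always zero. Let $\Lambda$ be the coordinate ring of the torus of unramified characters, and $\chi^{\mathrm u}:M(F)\to\Lambda^\times$ the universal character.

By Proposition \ref{prop:proj}, the $\Lambda$-module $(\sigma\otimes\chi^{\mathrm u})_{L,\xi}$ is a summand of a finite sum of copies of $\cS(M,\omega\chi^{\mathrm u})_{L,\xi}$. The subgroup $A(F)L$ is closed, and the map $M(F)\to M(F)/A(F)L$ has a continuous section. So
\[ \cS(M,\omega\chi^{\mathrm u})_{L,\xi}\cong\cS\big(M(F)/A(F)L\big)\otimes\Lambda/\mathfrak a, \]
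where $\mathfrak a$ is generated by the elements $\omega\chi^{\mathrm u}(a)-\xi(a)$ for $a\in A(F)\cap L$.

The group $A(F)\cap L$ is the image of $S_x(F)$. If $x$ is regular, it is finite, so $\mathfrak a$ is $0$ or $\Lambda$. Our module is then projective over the domain $\Lambda$, and all its fibres have the same dimension. If $x$ is not regular, the group is non-compact, so $\mathfrak a\ne0$.
\end{proof}

Replace $\sigma$ by $\sigma\chi$. By the lemma, $m_x(\sigma)$ is still finite for regular $x$. It remains to show that the regular periods have dimension $\sum_{x\ \mathrm{regular}}m_x(\sigma)$.

By \eqref{eq:exact}, we can choose for each orbit a space $V_x$ of periods of $I(\sigma)$, supported on the closure of the orbit, which restricts isomorphically onto $\Hom_{H_x(F)}(\sigma,\xi)$. For any such choice, the space of all periods is $\bigoplus_xV_x$.

\medskip
\emph{If $x$ is regular, then $V_x$ can be chosen to consist of regular periods.} Embed $\sigma$ as a summand of a finite sum of copies of $\cS(M,\omega)$. Apply Theorem \ref{thm:dist}(ii) to the preimage in $Y$ of the algebraic orbit $xH$. Since $m_x(\sigma)$ is finite, $\Hom_{H_x(F)}(\sigma,\xi)$ is spanned by the restrictions of the functionals $O_y$ on the various copies, with $y$ above $x$. So it is enough to show that these $O_y$ are regular periods of $\Ind_P^G\cS(M,\omega)$.

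All $J$-orbits above $xH$ have the same dimension, so they are closed in the preimage of $xH$. Hence a boundary gauge $\delta$ for $xH$ in $P\backslash G$ pulls back to a boundary gauge for $yJ$. Let $t\in H(F)$ have order $\ell$. Replacing $\delta$ by the maximum of its translates, we may assume it is $t$-invariant. Integrating over $A(F)$ first in \eqref{eq:Oy}, we get, up to a non-zero constant,
\[ O_y(f)=\int_{S_x(F)\backslash H(F)}f(yh)\,\xi(h)^{-1}\,\one_{\delta(xh)\ge\epsilon}\qquad(\epsilon\text{ sufficiently small}). \]
As $x$ is regular, $t$ acts freely on $S_x(F)\backslash H(F)$. Also $\xi(t)=1$. So if $f$ is fixed by $t$, the integral vanishes by \eqref{eq:free}.

\medskip
\emph{No non-zero sum $\alpha=\sum\alpha_x$, with $\alpha_x\in V_x$ and all $x$ non-regular, is a regular period.} Choose $x$ such that $\alpha_x\ne0$ and $x$ is not in the closure of any other orbit contributing to $\alpha$. Choose $v\in\sigma$ on which the element of $\Hom_{H_x(F)}(\sigma,\xi)$ corresponding to $\alpha_x$ is non-zero. Let $t\in S_x(F)$ have order $\ell$. It acts on the fibre $\sigma$ at $x$ through $\omega$, hence trivially.

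Take an open pro-$p$ subgroup $K\subset G(F)$ normalised by $t$. We choose it so small that $\xi$ is trivial on $K_H=K\cap H(F)$, and that there is a $K$-invariant section $f$ on $xK$ with value $v$ at $x$. This section is fixed by $t$. Choose a compact open set $C\subseteq xK$ which meets the closure of $xH(F)$ exactly in $xK_H$, and misses the closures of the other contributing orbits. Intersecting its translates, we may assume $C$ is $t$-stable.

Then $f\one_C$ is fixed by $t$, and $\alpha(f\one_C)$ is a non-zero multiple of the volume of $xK_H$. This volume is non-zero because $K_H$ is a pro-$p$ group. So $\alpha$ is not regular.

\medskip
Hence the space of regular periods is $\bigoplus_{x\ \mathrm{regular}}V_x$. Together with Lemma \ref{lem:const}, this proves (ii).\qed

\section{An application to Gross--Prasad periods}\label{sect:GP}

Let $V$ be a quadratic space of dimension $n+1\ge2$, and $W\subset V$ a non-degenerate hyperplane. Let $G=\SO(V)\times\SO(W)$, let $H=\SO(W)$ be embedded diagonally, and take $\xi=1$. This is a spherical pair, and (H1) says that $\ell>n+1$.

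Consider representations
\[ \pi=\rho_1\times\dots\times\rho_a\rtimes\pi_0,\qquad \pi'=\rho'_1\times\dots\times\rho'_b\rtimes\pi'_0 \]
of $\SO(V)$ and $\SO(W)$. Here the $\rho_i$ and $\rho'_j$ are irreducible cuspidal representations of general linear groups. The \emph{cores} $\pi_0$ and $\pi'_0$ are irreducible cuspidal representations of $\SO(V_0)$ and $\SO(W_0)$, where neither $V_0$ nor $W_0$ is a hyperbolic plane.

We write $m(\pi,\pi')=\dim\Hom_{H(F)}(\pi\boxtimes\pi',\one)$. More generally, suppose one of two quadratic spaces is the sum of the other, a line and some hyperbolic planes. Then $m(-,-)$ denotes the dimension of the space of Bessel functionals \cite[\S12]{GGP}, with the arguments in either order. In particular $m(\pi_0,\pi'_0)$ is defined.

A \emph{matching} is a set, possibly empty, of triples $(i,j,\pm)$ in which no $i$ and no $j$ is repeated, such that $\rho_i\cong\rho'_j$ for each triple $(i,j,+)$, and $\rho_i\cong\rho'^{\vee}_j$ for each triple $(i,j,-)$.

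\begin{theorem}\label{thm:GP}
Suppose $\ell\mid q-1$ and $\ell>n+1$.
\begin{enumerate}[(i)]
\item We have $m(\pi,\pi')=m(\pi_0,\pi'_0)\cdot\#\{\text{matchings}\}$.
\item Suppose $\pi_0$ and $\pi_0'$ are the reductions of supercuspidal $\overline{\mathbf Q}_\ell$-representations $\tilde\pi_0$ and $\tilde\pi'_0$. Then
\[ m(\pi_0,\pi'_0)=m(\tilde\pi_0,\tilde\pi'_0)\in\{0,1\}. \]
If this number is 0, no irreducible summand of $\pi\boxtimes\pi'$ has a non-zero period. If it is 1, exactly one irreducible summand has a non-zero regular period, and that period is unique up to scalars.
\end{enumerate}
\end{theorem}

The number $m(\tilde\pi_0,\tilde\pi'_0)$ is at most 1 by \cite[\S15]{GGP}. It is determined by $\vep$-factors, by Waldspurger's proof of the tempered Gross--Prasad conjecture \cite{Wa}.

\subsection{Stabilisers and orbits}

\begin{lemma}\label{lem:H2}
For this pair $(G,H)$, every $\pi_0(S_x)$ is a $2$-group.
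\end{lemma}

\begin{proof}
The point $x$ gives isotropic flags in $V$ and $W$, which we complete by their orthogonal complements. Let $\mathfrak A$ be the algebra of endomorphisms of $V$ which preserve $W$, $W^\perp$ and both flags, and act by scalars on all the graded pieces. It is stable under taking adjoints, and its quotient by its radical is a product of copies of $F$. So the group $\{h\in\mathfrak A:hh^*=1\}$ is an extension of some $\Gm^s\times\{\pm1\}^t$ by a unipotent group. The group $S_x$ is the subgroup acting trivially on $W^\perp$, $V_0$ and $W_0$. These actions are by signs, so $S_x$ is an open subgroup.
\end{proof}

Thus (H2) holds. Below we shall enlarge $V$ and $W$ by adding factors $\GL_1$ to the Levi subgroup. By Remark \ref{rem:H1} and Lemma \ref{lem:H2}, the Main Theorem and \eqref{eq:exact} still apply.

We recall a standard orbit computation, from the proof of \cite[Theorem 15.1]{GGP} and from \cite[\S1]{MW}. It uses only Mackey theory and the Bernstein--Zelevinsky filtration, which are valid over $k$ \cite[III.1]{Vi}. Suppose $\dim V=\dim W+1$ and $\pi=\tau\rtimes\pi_1$, with $\tau$ a representation of $\GL_d(F)$. Separating the isotropic $d$-spaces contained in $W$ from the others gives an exact sequence of $H(F)$-representations
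\[ 0\to\pi^{\mathrm{op}}\to\pi\to\pi^{\mathrm{cl}}\to0 \]
with the following properties.
\begin{enumerate}[(a)]
\item $\pi^{\mathrm{cl}}$ is a sum of at most two representations parabolically induced from $\tau\boxtimes\pi_1$. It is zero if $W$ has no isotropic $d$-space. Otherwise there is exactly one term when $\dim W>2d$.
\item $\pi^{\mathrm{op}}$ has a filtration indexed by the derivatives $\tau^{(i)}$, for $1\le i\le d$. For $i<d$, the graded piece is parabolically induced, with $\tau^{(i)}$ on a factor $\GL_{d-i}$. If $\dim\tau^{(d)}=1$, then the invariant pairings between $\pi'$ and the piece $i=d$ form a space of dimension $m(\pi_1,\pi')$.
\end{enumerate}

Restrict the central characters of all the $\rho_i$ and $\rho'_j$ to $1+\fp$; they generate a finite group. Call characters $\chi_1,\chi_2,\dots$ of $F^\times$ \emph{auxiliary} if no non-empty product $\prod\chi_s^{\pm1}$, over distinct indices $s$, restricts to an element of this group. Such characters exist in any number. They commute, under $\times$, with each other and with the $\rho_i$ and $\rho'_j$.

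\begin{lemma}\label{lem:pad}
For any pair of spaces for which $m$ is defined, replacing $\pi$ by $\chi\rtimes\pi$, with $\chi$ a new auxiliary character, does not change $m(\pi,\pi')$. The same holds for $\pi'$.
\end{lemma}

\begin{proof}
Suppose that in (a) and (b) the representation $\tau$ is a product of new auxiliary characters. Then every piece, other than the piece $i=d$ of (b), has vanishing $H(F)$-homology in all degrees after tensoring with $\pi'$. Indeed, by Frobenius reciprocity this homology is computed on a Levi subgroup. There $1+\fp$, embedded in the centre of the general linear factor, has no non-zero invariants. Hence
\begin{equation}\label{eq:pad}
m(\tau\rtimes\pi_1,\pi')=m(\pi_1,\pi')
\end{equation}
whenever the space of $\tau\rtimes\pi_1$ has dimension one more than that of $\pi'$.

Now let the spaces of $\pi$ and $\pi'$ have dimensions $v$ and $w$. If $v<w$, add further auxiliary characters to $\chi\rtimes\pi$ until the dimension is $w+1$. By \eqref{eq:pad}, the resulting multiplicity equals both $m(\chi\rtimes\pi,\pi')$ and $m(\pi,\pi')$. If $v>w$, then by the case just proved we may add auxiliary characters to $\pi'$ until $w=v+1$, without changing either side. We then apply \eqref{eq:pad} with $\tau=\chi$.
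\end{proof}

\subsection{Proof of Theorem \ref{thm:GP}}

(i) We prove the formula for all pairs of spaces with the given cores, by induction on $a+b$. There is nothing to prove if $a+b=0$, and by symmetry we may assume $a>0$. Let $\rho_1$ be a representation of $\GL_d(F)$. By Lemma \ref{lem:pad}, we may add auxiliary characters to both sides so that $\dim V=\dim W+1$ and $\dim W>2d$. These characters occur in no matching, and are not counted in $a+b$.

Write $\pi=\rho_1\rtimes\pi_1$. Since $\rho_1$ is cuspidal, its only non-zero derivative of positive order is $\rho_1^{(d)}=k$. By (b), $\pi^{\mathrm{op}}$ contributes $m(\pi_1,\pi')$.

By (a), the periods of $\pi^{\mathrm{cl}}\otimes\pi'$ are the invariant pairings of $\rho_1\boxtimes\pi_1$ with the Jacquet module of $\pi'$ for $\GL_d\times\SO(W_1)$, where $\dim W_1=\dim W-2d$. Filter this Jacquet module by the geometric lemma. A piece can pair with the cuspidal representation $\rho_1$ only if its $\GL_d$-factor is not properly induced. The remaining pieces are
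\[ \rho'_j\boxtimes\pi'_{(j)}\qquad\text{and}\qquad\rho_j'^{\vee}\boxtimes\pi'_{(j)}, \]
one of each for every $\rho'_j$ of degree $d$, together with pieces coming from auxiliary characters, which contribute nothing. Here $\pi'_{(j)}$ is obtained from $\pi'$ by omitting $\rho'_j$, and possibly conjugating by $\operatorname{O}(W_1)$. Such a conjugation does not affect multiplicities, because one of the two spaces has odd dimension.

These filtrations come from $H(F)$-stable open subsets of $X$. So by \eqref{eq:exact} their contributions add up:
\[ m(\pi,\pi')=m(\pi_1,\pi')+\sum_{j:\ \rho_1\cong\rho'_j}m(\pi_1,\pi'_{(j)})+\sum_{j:\ \rho_1\cong\rho_j'^{\vee}}m(\pi_1,\pi'_{(j)}). \]
The number of matchings satisfies the same recursion, according to whether and how the index $i=1$ is matched. This proves (i).

\medskip
(ii) Let $G_0=\SO(V_0)\times\SO(W_0)$, a group with compact centre. Let $\mathcal L$ be a $\overline{\ZZ}_\ell$-lattice in $\tilde\pi_0\boxtimes\tilde\pi'_0$ which reduces to $\pi_0\boxtimes\pi'_0$. Lift the operator $\varphi$ of Proposition \ref{prop:proj} to $\mathcal L$. The integral \eqref{eq:higman} of the lift is a scalar by Schur's lemma, and this scalar reduces to 1. So $\mathcal L$ is a direct summand of a finite sum of copies of $\cS(G_0(F),\overline{\ZZ}_\ell)$.

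The twisted coinvariants of $\cS(G_0(F),\overline{\ZZ}_\ell)$ under the Bessel subgroup form a free $\overline{\ZZ}_\ell$-module. Hence those of $\mathcal L$ are projective, and so free, as $\overline{\ZZ}_\ell$ is local. Their rank equals both $m(\pi_0,\pi'_0)$ and $m(\tilde\pi_0,\tilde\pi'_0)$.

After a general unramified twist of the $\rho_i$ and $\rho'_j$, the only matching is the empty one. By (i) and part (ii) of the Main Theorem, the regular periods of $\pi\boxtimes\pi'$ therefore form a space of dimension $m(\pi_0,\pi'_0)$. Finally, $\pi\boxtimes\pi'$ is semisimple by Theorem \ref{thm:ss}, and the spaces of periods and of regular periods are both additive over direct sums. The last two assertions follow.\qed

\end{document}
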